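\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\Z{{\mathbb Z}}

\begin{document}
\title{Engel elements in Grigorchuk's group, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bartholdi proved, with the help of a computer, that the Engel
  elements of the first Grigorchuk group are those whose square is
  trivial. We give a short proof that needs no computer. It consists
  of two elementary lemmas and one table of words, none longer than
  ten letters.

  The same lemmas reduce his companion theorem on the Gupta-Sidki
  group to a calculation that fits in a single display.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
An element of a self-similar group is understood through its
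\emph{states}, the transformations that it induces on subtrees. Taking
a state roughly halves the length of a word, and this is why so many
questions on these groups can be settled by induction. Taking a
commutator works in the opposite direction, since it doubles the
length. A long iterated commutator therefore looks like an object
that only a machine can examine.

In this note I show that, for the Engel problem in Grigorchuk's group,
the two operations can be alternated in such a way that the words
never become long. The result is a complete proof of Bartholdi's
description of the Engel elements \cite{Ba16,Ba17} that the reader can
check with a pencil. The only facts quoted in it are the elementary
relations among the generators and Grigorchuk's theorem that the group
is a $2$-group.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-similar groups}
Let $X$ be a finite alphabet. Automorphisms of the tree $X^*$ act on
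the right. We write $e$ for the identity, $g^h=h^{-1}gh$ and
$[g,h]=g^{-1}g^h$. The \emph{state} $g@v$ of $g$ at $v\in X^*$ is
defined by $(vw)^g=v^g\,w^{g@v}$, so that
\begin{equation}\label{eq:chain}
  (gh)@v=(g@v)(h@v^g).
\end{equation}
The automorphism $v*g$ sends each word $vw$ to $v\,w^g$, and fixes the
words that do not begin with $v$. For a group $G$ of automorphisms,
let $R_v$ be the subgroup formed by the elements of $G$ that fix all
words not beginning with $v$. Note that $(R_v)^g=R_{v^g}$ for
$g\in G$.

\subsection{Grigorchuk's example}\label{ss:grig}
Take $X=\{1,2\}$. The group $G_0$ is generated by $a,b,c,d$. The
generator $a$ changes the first letter of a word and has trivial
states at $1$ and $2$. The generators $b,c,d$ preserve the first
letter and have the following states:
\[\begin{array}{c|ccc}
     & b & c & d\\ \hline
  @1 & a & a & e\\
  @2 & c & d & b
\end{array}\]
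By \eqref{eq:chain}, the state at $y\in X$ of a word in the generators
is found by reading the word from left to right. Start in the line
$@y$, change lines at every $a$, and write down the table entry of
every $b$, $c$ or $d$. The word moves $y$ exactly when it contains an
odd number of $a$'s.

\begin{proposition}[\cite{Gr80}]\label{prop:torsion}
  We have $a^2=e$, and $\{e,b,c,d\}$ is a Klein four-group. The order
  of each element of $G_0$ is a power of $2$.
\end{proposition}

Put $x=[a,b]=abab$. Then $x$ fixes $2$ and $x^2$ fixes $22$, with
\begin{equation}\label{eq:x}
  x@2=ac,\qquad x^2@22=(acac)@2=ad.
\end{equation}
The next fact is standard \cite{BGS}; we recall its proof.

\begin{proposition}\label{prop:branch}
  For every $v\in X^*$ we have $v*x\in G_0$.
\end{proposition}
\begin{proof}
  Let $K$ be the normal closure of $x$ in $G_0$. The states of $aba$
  at $1,2$ are $c,a$, and those of $d$ are $e,b$, so $[aba,d]=2*x$.
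  Modulo $K$ we have $aba\equiv b$, which commutes with $d$. Hence
  $2*x\in K$. The elements $aba,d,b,c$ fix $2$ and have states
  $a,b,c,d$ there, so conjugating by their products gives
  $2*K\subseteq K$. Conjugating by $a$ gives $1*K\subseteq K$. By
  induction on the length of $v$, we get $v*K\subseteq K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Engel identities}
Set $E_0(g,h)=g$ and $E_{k+1}(g,h)=[E_k(g,h),h]$. An element $h$ of a
group $G$ is (left) \emph{Engel} if for each $g\in G$ there is a $k$
with $E_k(g,h)=e$. The group is \emph{Engel} if all its elements are.

\begin{theorem}[Bartholdi \cite{Ba16,Ba17}]\label{thm:1}
  The Engel elements of $G_0$ are exactly the $h$ with $h^2=e$. In
  particular, $G_0$ is not an Engel group.
\end{theorem}

The subject begins with Bludov \cite{Bl}, who announced that the
wreath product of $G_0$ with the dihedral group of order $8$, acting
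on four points, is not Engel. Bartholdi refined his argument into
Theorem~\ref{thm:1}. The central step of that proof is an identity
between a quadruple of elements of $K$ and the states, six levels
down, of its ninth iterated difference; it is verified in
\textsc{Gap}. Noce and Tortora \cite{NT} used Theorem~\ref{thm:1} to
determine the right Engel and the bounded Engel elements of $G_0$.
Fern\'andez-Alcober, Noce and Tracey \cite{FNT} studied Engel elements
in general weakly branch groups, by reduction to wreath products.

We keep from these works the passage from commutators to differences
of tuples. The proof is shortened in two ways. First, we pass to
states as soon as the entries of a tuple \emph{agree} on a letter,
even if they all move it; this keeps the words short. Second, we allow
the tuples to lie outside $K$, and lift a single one of them at the
end.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
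\section{A criterion for the failure of the Engel property}
Let $p=(p_i)_{i\in\Z/n}$ be a tuple of automorphisms of $X^*$. Its
\emph{difference} and its \emph{state} at $v$ are the tuples
\[\partial p=(p_i^{-1}p_{i+1})_{i\in\Z/n},\qquad
  p@v=(p_i@v)_{i\in\Z/n}.\]
The \emph{lifetime} $\ell(p)$ is the least $k\ge0$ for which all
entries of $\partial^kp$ are equal, and is $\infty$ if there is no
such $k$. Clearly
\begin{equation}\label{eq:drop}
  \ell(\partial p)\le\ell(p),\quad
  \text{with strict inequality if }0<\ell(p)<\infty.
\end{equation}

\begin{lemma}\label{lem:state}
  If all entries of $p$ send $v$ to the same word $w$, then
  $\ell(p@v)\le\ell(p)$.
\end{lemma}
\begin{proof}
  By \eqref{eq:chain}, the element $p_i^{-1}p_{i+1}$ fixes $w$ and has
  state $(p_i@v)^{-1}(p_{i+1}@v)$ there. So
  $\partial(p@v)=(\partial p)@w$. Taking the state at $w$ is a
  homomorphism on the stabilizer of $w$, whence
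  $\partial^k(p@v)=(\partial^kp)@w$ for all $k\ge1$. Thus, for every
  $k\ge0$, if the entries of $\partial^kp$ are equal then so are those
  of $\partial^k(p@v)$.
\end{proof}

\begin{lemma}\label{lem:wreath}
  Let $G$ be a group of automorphisms of $X^*$, and let $n>1$ be a
  power of a prime $q$. Assume that every $R_v$ contains the entries
  of an $n$-tuple of infinite lifetime. If the order $m$ of $h\in G$
  is a power of $q$ and $m\ge n$, then $h$ is not Engel.
\end{lemma}
\begin{proof}
  Choose a word $v$ that is moved by $h^{m/q}$. Its
  $\langle h\rangle$-orbit has $m$ elements. The subgroups
  $h^iR_vh^{-i}$, for $i\in\Z/m$, therefore have disjoint supports and
  generate their direct product. Since $n$ divides $m$, the formula
  \[\widehat p=\prod_{i\in\Z/m}h^i\,p_{i\bmod n}\,h^{-i}\]
  defines an injective homomorphism $(R_v)^n\to G$. Conjugating
  $\widehat p$ by $h$ replaces each $p_i$ with $p_{i+1}$, so
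  $[\widehat p,h]=\widehat{\partial p}$. Hence
  $E_k(\widehat p,h)=\widehat{\partial^kp}$ for all $k$, and this is
  never trivial if $\ell(p)=\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:1}}
Suppose first that $h^2=e$, and let $g\in G_0$. Conjugation by $h$
inverts $[g,h]$, so $E_{k+1}(g,h)=[g,h]^{(-2)^k}$. This is trivial for
large $k$ by Proposition~\ref{prop:torsion}, so $h$ is Engel.

The converse rests on one quadruple.

\begin{lemma}\label{lem:table}
  The quadruple $P=(ca,\,dabad,\,ad,\,e)$ has infinite lifetime.
\end{lemma}
\begin{proof}
  Each row below is obtained from the preceding one by the operation
  shown on its left.
  \[\begin{array}{rc|llll}
     0 & P        & ca         & dabad      & ad     & e\\ \hline
     1 & \partial & ababad     & dabadad    & da     & ca\\
     2 & @2       & ac         & bab        & b      & d\\ \hline
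     3 & \partial & cabab      & ba         & c      & dac\\
     4 & \partial & babada     & ad         & bac    & cababab\\
     5 & @2       & cab        & e          & ca     & daca\\ \hline
     6 & \partial & bac        & ca         & abaca  & acabab\\
     7 & @1       & ad         & a          & ca     & dac\\
     8 & @2       & e          & e          & d      & ba\\ \hline
     9 & \partial & e          & d          & ca     & ab\\
    10 & \partial & d          & ba         & acab   & ba\\
    11 & \partial & ca         & abacab     & bacaba & ac\\
    12 & @2       & d          & ada        & cac    & a\\ \hline
    13 & \partial & dada       & adacac     & caca   & ad\\
    14 & \partial & adadadacac & cacadacaca & acacad & dadada\\
    15 & @2       & ca         & dabad      & ad     & e
  \end{array}\]
  To check a difference, write a word backwards and append its right
  neighbour, cyclically; for instance $ac\cdot dabad=ababad$ in
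  row~1. To check a state, use the rule of \S\ref{ss:grig}; for
  instance $adadadacac@2=e\cdot b\cdot e\cdot d\cdot a=ca$ in row~15.
  No relations are needed besides $a^2=e$ and those of the four-group.

  States are taken of rows $1,4,6,7,11,14$. Every word in these rows
  contains an odd number of $a$'s, so Lemma~\ref{lem:state} applies to
  them. Together with \eqref{eq:drop}, this shows that the lifetime
  never increases down the table. The last row is $P$, so
  $\ell(P)\le\ell(\partial P)$. Now $\ell(P)>0$ because $ad\ne e$, and
  \eqref{eq:drop} forces $\ell(P)=\infty$.
\end{proof}

Let $v\in X^*$ be arbitrary. By Proposition~\ref{prop:branch}, the
elements $r=(v2)*x$ and $s=(v*x)^2$ belong to $R_v$. By \eqref{eq:x}
they fix $v22$, and their states there are $ac$ and $ad$. The entries
of
\[p=(r^{-1},\;s^{-1}r^{-1}s^2,\;s,\;e)\in(R_v)^4\]
therefore fix $v22$, and
\[p@v22=(ca,\;da\cdot ca\cdot adad,\;ad,\;e)=P.\]
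Lemmas~\ref{lem:state} and~\ref{lem:table} give $\ell(p)=\infty$.

If $h^2\ne e$, then the order of $h$ is a power of $2$ and is at least
$4$. Lemma~\ref{lem:wreath}, with $n=4$, shows that $h$ is not Engel.
Such elements exist, since $x^2\ne e$ by \eqref{eq:x}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other examples}
The Gupta-Sidki group $\Gamma=\langle a,t\rangle$ acts on
$\{1,2,3\}^*$. Here $a$ applies the cycle $1\mapsto2\mapsto3\mapsto1$
to the first letter of a word, while $t$ preserves the first letter
and has states $a,a^{-1},t$ at $1,2,3$. Both generators have order
$3$. We quote two facts: $\Gamma$ is a $3$-group \cite{GS}, and
$v*g\in\Gamma$ for every word $v$ and every $g\in[\Gamma,\Gamma]$
\cite{BGS}.

\begin{theorem}[Bartholdi \cite{Ba16,Ba17}]\label{thm:gs}
  No non-trivial element of $\Gamma$ is Engel.
\end{theorem}
\begin{proof}
  Write $\bar a,\bar t$ for the inverses of $a,t$, and let
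  $Q=(e,t,a)$. Then
  \[Q\xrightarrow{\partial}(t,\bar ta,\bar a)
     \xrightarrow{\partial}(ta,\bar at\bar a,at)
     \xrightarrow{@3}(t,\bar a,a)
     \xrightarrow{\partial}(\bar t\bar a,\bar a,\bar at)
     \xrightarrow{@1}(\bar a,e,t).\]
  Lemma~\ref{lem:state} applies to both states, since each time the
  three entries have the same exponent sum in $a$ modulo $3$.
  Conjugation by the automorphism of $X^*$ that exchanges the letters
  $1$ and $2$ throughout a word inverts $a$ and fixes $t$. So the last
  triple is a cyclic shift of a conjugate of $Q$, and has the same
  lifetime as $Q$. Thus $0<\ell(Q)\le\ell(\partial Q)$, and
  $\ell(Q)=\infty$ by \eqref{eq:drop}.

  The elements $[a,t]$ and $[a,t]^{\bar a}$ fix $1$, and their states
  there are $\bar ta$ and $a$, which generate $\Gamma$. Hence every
  $R_v$ contains a triple that fixes $v1$ and has state $Q$ there. Its
  lifetime is infinite by Lemma~\ref{lem:state}, and
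  Lemma~\ref{lem:wreath} applies with $n=3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closing remarks}
The periodic orbit behind Lemma~\ref{lem:table} is not new. Row~9 is
the quadruple $(e,d,ca,ab)$ that \cite{Ba17} attributes to Bludov, and
row~13 is the state at $11$ of the quadruple $A_0$ used in
\cite{Ba17}. I obtained the table by following that orbit and taking
each state at the earliest moment allowed by Lemma~\ref{lem:state}.
Bludov's argument was not published (see \cite{FNT}). I have seen
neither it nor the later account of it cited in \cite{NT}, so I cannot
compare the lengths of the calculations.

The idea of alternating differences and states is that of Bartholdi's
semi-algorithm, which however takes a state only once all the entries
fix $X$. Lemma~\ref{lem:wreath} is a form of his reduction to tuples.
Writing it with conjugates of a single $R_v$, as in the wreath product
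reductions of \cite{FNT}, removes the need to keep track of the states
of $h$. The lifting of $P$ into $R_v$ makes explicit his closing
observation that a subgroup of $K$ maps onto $G_0$.

What this note adds is a form of the argument in which the whole
calculation is short enough to be printed and read. For $\Gamma$ the
calculation also has fewer steps: it closes up, modulo a symmetry,
after three differences and two levels, against four differences and
three levels in \cite{Ba17}. For $G_0$, I do not know whether a cycle
with fewer than nine differences exists.

\end{document}
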